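# Critical mass for the Keller–Segel system with indirect signal production, without blow-up analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Li and Y. Li proved that $8\pi$ is the critical mass for infinite-time blow-up in a Keller–Segel system with indirect signal production on a closed surface. The hard step is a lower bound for the energy of steady states of any given mass, which they deduce from Y. Y. Li's theorem on bubbling solutions of the mean field equation. We prove this bound directly, by integrating one Pohozaev identity over all radii. This gives a short, self-contained proof of their theorem, for surfaces and planar domains at once. We also give short proofs of their two results at the critical mass.

## 1. Introduction

We treat two settings together.

- $\Sigma$ is a closed connected Riemannian surface, orientable or not, and $M_c=8\pi$.
- $\Sigma$ is the closure of a smooth bounded planar domain, $M_c=4\pi$, and $\partial_\nu u=\partial_\nu v=0$ on the boundary.

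Let $A$ be the area of $\Sigma$ and let $\bar w$ denote the mean of $w$. Consider
$$
u_t=\Delta u-\operatorname{div}(u\nabla v),\qquad -\Delta v=w-\bar w,\qquad \int_\Sigma v=0,\qquad w_t=u-w, \tag{1}
$$
with nonnegative data $u_0\in C(\Sigma)$ and $w_0\in C^1(\Sigma)$. A global classical solution is one with
$$
u\in C(\Sigma\times[0,\infty))\cap C^{2,1}(\Sigma\times(0,\infty)),\quad v\in C([0,\infty);C^2(\Sigma)),\quad w\in C^1([0,\infty);C(\Sigma)).
$$
The mass $M=\int u$ is conserved.

**Theorem 1.**

(a) *For all such data, (1) has a unique global classical solution.*

(b) *If $M<M_c$, then $\sup_{t\ge0}\big(\|u(t)\|_\infty+\|w(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}\big)<\infty$.*

(c) *For every $M>M_c$ there are strictly positive $u_0,w_0\in C^\infty(\Sigma)$ with $\int u_0=M$ and $\limsup_{t\to\infty}\|u(t)\|_\infty=\infty$.*

This theorem is due to J. Li and Y. Li [LL, Proposition 1.1 and Theorems 1.2–1.4], except that they do not state the planar case of (b). Their remaining two theorems concern $M=8\pi$ and are stated and proved in Section 4.

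### Previous results

Tao and Winkler [TW] discovered the critical mass phenomenon for (1), for radial solutions in a disc. For a variant with a parabolic equation for $v$ on planar domains, Laurençot [La] proved boundedness for $M<4\pi$ and found unbounded solutions for $M\in(4\pi,\infty)\setminus4\pi\mathbb N$.

Both [La] and [LL] follow the scheme of Horstmann–Wang [HW] and Senba–Suzuki [SS1]. A bounded solution accumulates at a steady state. Hence data whose energy lies below that of all steady states give an unbounded solution. The difficulty is to bound the energy of steady states from below. For $M\notin M_c\mathbb N$ this follows from the compactness theory of Brezis–Merle [BM] and Li–Shafrir [LS], but at the remaining masses compactness can fail.

The only earlier proof of (c) for all $M$ that I know is that of [LL]. It uses Y. Y. Li's pointwise description of bubbling solutions [Li, Theorem 0.2]. That theorem builds on the compactness theory just mentioned, the classification of entire solutions [CL], and the method of moving planes. Later proofs of such pointwise estimates [BCLT, EL] replace moving planes by Pohozaev identities, but still use rescaling and classification.

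### What is new

The contribution of this paper is the proof. Its main new ingredient is a direct derivation of the estimate
$$
\operatorname{area}\{v>t\}\le C(\Sigma,M)\,e^{-t/2}
$$
for steady states of any mass $M$. The energy bound follows by summing a series. The argument uses no blow-up sequences, classification, quantization or moving planes.

We start from the symmetrized Pohozaev identity used by Senba–Suzuki [SS2] and Ohtsuka–Suzuki [OS]. It is known to give $m(8\pi-m)=0$ for an atom of mass $m$ of a limit of steady states. Instead of passing to a limit, we keep the identity at each radius $r$ and observe that its error term is integrable against $dr/r$.

In addition, (a) and (b) both follow from the single inequality (11), which replaces the $L^p$ estimates and bootstrap of [LL]. The Lyapunov functional and the outer scheme of (c) are the standard ones, as in [La, LL].

### Standard tools

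Write $\mathcal Gw$ for the mean-zero solution of $-\Delta v=w-\bar w$. Besides linear elliptic and parabolic theory, Sections 2 and 3 use only the following facts. Neumann conditions are understood in the planar case.

**(T1) Green function** [A, S]. We have $|\nabla\mathcal Gw(x)|\le C\int |w(y)|\,d(x,y)^{-1}dy$. In particular, $\|\mathcal Gw\|_1\le C\|w\|_1$ and $\|\mathcal Gw\|_{W^{1,\infty}}\le C\|w\|_\infty$.

**(T2) Heat semigroup.** The Gaussian bounds for the heat kernel and its gradient (see [Fr, G]) give, for $0<t\le1$,
$$
\|e^{t\Delta}f\|_\infty\le\min\{\|f\|_\infty,\,Ct^{-1}\|f\|_1\},\qquad \|e^{t\Delta}f\|_{C^{1/2}}\le Ct^{-1/4}\|f\|_\infty,
$$
$$
\|e^{t\Delta}\operatorname{div}F\|_\infty\le Ct^{-1/2}\|F\|_\infty .
$$
In the last expression the derivative is placed on the heat kernel.

**(T3) Conformal charts.** Each interior point is the centre of a chart on the disc $\overline{B_4}\subset\mathbb R^2$ in which the metric is $\sigma|dx|^2$, with $\sigma$ smooth and positive. At a boundary point the same holds on a half-disc, whose diameter corresponds to the boundary. This follows from the boundary regularity of the Riemann map [P].

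**(T4) Moser–Trudinger inequality** ([Fo] for surfaces, [CY] for domains). If $\int\phi=0$, then
$$
\log\int e^\phi\le\frac1{2M_c}\int|\nabla\phi|^2+C.
$$
As in [LL], this is used only for (b).

## 2. The energy of steady states

Fix a smooth cutoff $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

**Lemma 2.** *Let $f\ge0$ be Lipschitz on $B_4\subset\mathbb R^2$ and zero outside $B_4$, and let*
$$
\varphi(x)=\frac1{2\pi}\int\log\frac1{|x-y|}\,f(y)\,dy .
$$
*Suppose that $\int f\le K$ and that $|\nabla f-f\nabla\varphi|\le Kf$ a.e. in $B_3$. Then*
$$
|\{x\in B_1:\varphi(x)>t\}|\le C(K)\,e^{-t/2}\qquad\text{for all }t\in\mathbb R .
$$

*Proof.* All constants depend only on $K$. For $x\in B_1$ and $0<r\le1$, put $m=m(x,r)=\int_{B_r(x)}f$. We first show that
$$
\int_0^1 m\,|8\pi-m|\,\frac{dr}r\le C. \tag{2}
$$

The vector field $X(y)=\chi(|y-x|/r)\,(y-x)$ is supported in $B_3$ and satisfies $|X|\le2r$ and $|DX|\le C$. Integrate $X\cdot(\nabla f-f\nabla\varphi)$. In the first term integrate by parts. In the second insert $\nabla\varphi(y)=-\frac1{2\pi}\int\frac{y-z}{|y-z|^2}f(z)\,dz$ and symmetrize in $y$ and $z$. This gives
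$$
\Big|\int f\operatorname{div}X-\frac1{4\pi}\iint\kappa(y,z)f(y)f(z)\,dy\,dz\Big|\le2K^2r, \tag{3}
$$
where
$$
\kappa(y,z)=\frac{(X(y)-X(z))\cdot(y-z)}{|y-z|^2}.
$$

Let $I$ be the indicator function of $B_r(x)$. Set $\omega_r(y)=0$ in $B_r(x)$ and $\omega_r(y)=r/|y-x|$ outside it. Then
$$
|\operatorname{div}X-2I|\le C\omega_r,\qquad |\kappa(y,z)-I(y)I(z)|\le C\big(\omega_r(y)+\omega_r(z)\big). \tag{4}
$$
The first bound is clear. For the second, assume by symmetry that $|y-x|\ge|z-x|$.

- If $|y-x|<r$, then $\kappa=1$.
- If $r\le|y-x|\le4r$, then $|\kappa|\le C$ and $\omega_r(y)\ge\frac14$.
- If $|y-x|>4r$, then $\kappa=0$ unless $|z-x|<2r$. In that case $|\kappa|\le2r/|y-z|\le4\omega_r(y)$.

By (3) and (4),
$$
\Big|2m-\frac{m^2}{4\pi}\Big|\le Cr+C\int\omega_rf .
$$
Since $\int_0^\infty\omega_r(y)\,\frac{dr}r=1$ for every $y\ne x$, integrating against $dr/r$ proves (2).

Now suppose that $m(x,\rho)\le4\pi$ for some $\rho\in(0,1]$. Then
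$$
m\le\frac{m|8\pi-m|}{4\pi}\quad\text{for }r\le\rho,\qquad m\le8\pi+\frac{m|8\pi-m|}{4\pi}\quad\text{for all }r.
$$
By Fubini's theorem and (2),
$$
\varphi(x)\le\frac1{2\pi}\int_{B_1(x)}\log\frac1{|x-y|}\,f(y)\,dy=\frac1{2\pi}\int_0^1m\,\frac{dr}r\le4\log\frac1\rho+C_0 .
$$

Given $t\ge C_0$, take $\rho=e^{(C_0-t)/4}$. We have shown that $\varphi(x)>t$ forces $m(x,\rho)>4\pi$. Hence
$$
|\{x\in B_1:\varphi(x)>t\}|\le\frac1{4\pi}\int_{B_1}m(x,\rho)\,dx\le\frac{K\rho^2}4=Ce^{-t/2}.
$$
For $t<C_0$ the assertion is trivial. ∎

Define the energy
$$
\mathcal E(u,v)=\int_\Sigma\Big(u\log u-uv+\frac12|\nabla v|^2\Big).
$$
A *steady state of mass $M>0$* is a pair $u,v\in C^1(\Sigma)$ such that $\int u=M$, $v=\mathcal Gu$, and $u=e^{v-c}$ for some constant $c$.

**Proposition 3.** *There is $C=C(\Sigma,M)$ such that every steady state of mass $M$ satisfies $\mathcal E(u,v)\ge-C$.*

*Proof.* Take finitely many charts as in (T3) whose unit discs or half-discs cover $\Sigma$. In a boundary chart, extend $u$, $v$ and $\sigma$ evenly to $B_4$. In every chart $\log\sigma$ is then Lipschitz, and with the Euclidean Laplacian,
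$$
-\Delta v=f-\sigma M/A\quad\text{weakly in }B_4,\qquad f:=\sigma u,\qquad\int_{B_4} f\le2M .
$$
In a boundary chart this uses the Neumann condition.

Let $\varphi$ be the potential of $f$ from Lemma 2, and put $h=v-\varphi$. Both $\varphi$ and, by (T1), $v$ have norm at most $C$ in $L^1(B_4)$. Since $\Delta h=\sigma M/A$, interior estimates give $\|h\|_{C^1(B_3)}\le C$. Moreover,
$$
\nabla f-f\nabla\varphi=f\,\nabla(h+\log\sigma).
$$
So Lemma 2 applies with $K=K(\Sigma,M)$. Summing over the charts gives
$$
\operatorname{area}\{v>t\}\le Ce^{-t/2}\qquad\text{for all }t\in\mathbb R. \tag{5}
$$

Since $\int|\nabla v|^2=\int uv$ and $\log u=v-c$, we have
$$
\mathcal E(u,v)=\frac12\int u\,(v-2c).
$$
For $j=1,2,\dots$, consider the set $\{2c-j<v\le2c-j+1\}$. On it $v-2c>-j$ and $u\le e^{c-j+1}$. By (5), its area is at most $Ce^{-c+j/2}$. The constant $c$ cancels, and therefore
$$
\mathcal E(u,v)\ge-C\sum_{j\ge1}je^{-j/2}.\qquad∎
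$$

## 3. Proof of Theorem 1

### Local solutions

Write (1) as
$$
w(t)=e^{-t}w_0+\int_0^te^{r-t}u(r)\,dr,\qquad v=\mathcal Gw, \tag{6}
$$
$$
u(t)=e^{t\Delta}u_0-\int_0^te^{(t-r)\Delta}\operatorname{div}(u\nabla v)(r)\,dr. \tag{7}
$$
By (T1), the map $u\mapsto\nabla v$ defined by (6) is affine and Lipschitz in the supremum norm. By (T2), the right side of (7) is therefore a contraction of the ball of radius $\|u_0\|_\infty+1$ in $C(\Sigma\times[0,T])$. Here $T>0$ depends only on a bound for $\|u_0\|_\infty+\|w_0\|_\infty$. So (6)–(7) has a unique maximal continuous solution, and it is global if $u$ is bounded on bounded time intervals. Classical solutions satisfy (6)–(7), so they are unique.

Conversely, this solution is classical. On a compact interval $[0,T]$ of existence, (7) and (T2) give $\|u(t)\|_{C^{1/2}}\le C_Tt^{-1/4}$. By (6), $w\in C^{3/4}([0,T];C^{1/2}(\Sigma))$, and Schauder estimates give $v\in C^{3/4}([0,T];C^{2+1/2}(\Sigma))$. The linear problem
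$$
z_t=\Delta z-\nabla v\cdot\nabla z-(\Delta v)z,\qquad z(0)=u_0,
$$
thus has Hölder coefficients, and hence a classical solution. With $v$ fixed, $z$ and $u$ solve the same linear equation (7), so $z=u$.

The maximum principle and (6) give $u,w\ge0$. If $M=0$, then $u\equiv0$ and (a), (b) are immediate. Assume from now on that $M>0$. Then $u>0$ for $t>0$.

### The Lyapunov functional

Applying $\mathcal G$ to $w_t+w=u$ gives
$$
v_t+v=\mathcal Gu. \tag{8}
$$
Hence $\int uv_t=\int\nabla(v_t+v)\cdot\nabla v_t$, and for $t>0$,
$$
-\frac d{dt}\mathcal E(u,v)=\mathcal D:=\int u|\nabla(\log u-v)|^2+\int|\nabla v_t|^2\ge0. \tag{9}
$$
The energy is continuous at $t=0$, where $v_0=\mathcal Gw_0$.

### One a priori inequality

Put $N(T)=\sup_{t\le T}\|u(t)\|_\infty$ and $\beta=\sup_{t\le T}\|\nabla v(t)\|_\infty$. Constants below may depend on the data, but not on $T$ or $k$.

For $0<\tau\le1$, Duhamel's formula on $[(t-\tau)_+,t]$ and (T2) give
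$$
N(T)\le\|u_0\|_\infty+CM/\tau+C_1\sqrt\tau\,\beta N(T).
$$
Choosing $\sqrt\tau=(1+2C_1\beta)^{-1}$ yields
$$
N(T)\le C(1+\beta^2). \tag{10}
$$

Split the integral in (T1) at distance $r$ and optimize in $r$. This gives $\|\nabla\mathcal Gf\|_\infty^2\le C\|f\|_1\|f\|_\infty$. Apply it to both terms of $w=\min\{w,k\}+(w-k)_+$. Then (10) becomes
$$
N(T)\le C(1+k^2)+C\sup_{t\le T}\Big(\|(w(t)-k)_+\|_1\,\|w(t)\|_\infty\Big)\qquad\text{for all }k\ge0. \tag{11}
$$

### Proof of (a)

By (6), $\|w(t)\|_1\le\|w_0\|_1+M$ and $\|w(t)\|_\infty\le\|w_0\|_\infty+\int_0^tN$. So (11) with $k=0$ gives $N(T)\le C+C\int_0^TN$. By Gronwall's inequality, $u$ is bounded on bounded time intervals, and the solution is global. ∎

### Proof of (b)

Let $\theta=M_c/M>1$. Jensen's inequality for the probability density $u/M$, followed by (T4), gives
$$
\int u(\theta v-\log u)\le M\log\Big(\frac1M\int e^{\theta v}\Big)\le\frac\theta2\int|\nabla v|^2+C .
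$$
Equivalently, $(1-\theta^{-1})\int u\log u\le\mathcal E(u,v)+C$. By (9), $\int u\log u$ is bounded above uniformly in time. Hence
$$
\|(u(t)-k)_+\|_1\le C/\log k\qquad\text{for }k>1.
$$

By (6), $w(t)$ is an average of $w_0$ and the functions $u(r)$, $r\le t$. By convexity, the same bound holds for $\|(w(t)-k)_+\|_1$ once $k>1+\|w_0\|_\infty$. Also $\|w(t)\|_\infty\le\|w_0\|_\infty+N(t)$. So (11) gives
$$
N(T)\le C(1+k^2)+\frac C{\log k}\big(\|w_0\|_\infty+N(T)\big).
$$
Fixing $k$ large bounds $N(T)$ independently of $T$. The bounds for $w$ and $v$ follow from (6) and (T1). ∎

### Proof of (c)

*A bounded solution accumulates at a steady state.* Suppose that $u$ is bounded. Then $w$ is bounded, so $v$ is bounded in $W^{2,3}$ and $\mathcal E$ is bounded below. By (9) and compactness, there are $t_j\to\infty$ with $\mathcal D(t_j)\to0$ and $v(t_j)\to v_*$ in $C^1$.

We have $\int|\nabla(ue^{-v})|^2\le C\mathcal D$. By Poincaré's inequality, a subsequence of $(ue^{-v})(t_j)$ converges in $L^2$ to a constant. This constant is positive because $\int u=M$. Thus $u(t_j)\to u_*=e^{v_*-c}$ in $L^2$, and $\int u_*=M$.

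Since $v_t(t_j)\to0$ in $H^1$, (8) gives $v_*=\mathcal Gu_*$. So $(u_*,v_*)$ is a steady state of mass $M$. As $u$ is bounded, the energies converge. Then (9) and Proposition 3 give
$$
\mathcal E(u_0,v_0)\ge\mathcal E(u_*,v_*)\ge-C(\Sigma,M). \tag{12}
$$

*Data that violate (12).* Take a chart as in (T3), centred at a boundary point in the planar case. For $0<\varepsilon<1$ let
$$
\psi=-2\chi(|x|)\log(\varepsilon^2+|x|^2),
$$
extended by zero. This function is smooth, satisfies the Neumann condition if there is a boundary, and has mean $\bar\psi=O(1)$ as $\varepsilon\to0$. Integrating over $|x|<\varepsilon$ gives $\int e^\psi\ge C^{-1}\varepsilon^{-2}$. The Dirichlet integral is conformally invariant and the chart has total angle $M_c/4$, so
$$
\int|\nabla\psi|^2=\frac{M_c}4\int_0^1\frac{16r^3\,dr}{(\varepsilon^2+r^2)^2}+O(1)=4M_c\log\frac1\varepsilon+O(1).
$$

Set
$$
u_0=\frac{Me^\psi}{\int e^\psi},\qquad w_0=1+\|\Delta\psi\|_\infty-\Delta\psi .
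$$
These functions are smooth and positive, and $v_0=\psi-\bar\psi$. Therefore
$$
\mathcal E(u_0,v_0)=M\log M-M\log\int e^{v_0}+\frac12\int|\nabla v_0|^2\le2(M_c-M)\log\frac1\varepsilon+C .
$$
If $M>M_c$ and $\varepsilon$ is small, then (12) fails, so $u$ is unbounded. By (a), this means that $\limsup_{t\to\infty}\|u(t)\|_\infty=\infty$. This completes the proof of Theorem 1. ∎

## 4. Complement: the critical mass

This section is not needed for Theorem 1. It proves the remaining results of [LL], Theorems 1.5 and 1.6 there. The second is stated in [LL] with $t/2000$ in place of $t/4$.

**Theorem 4.**

(a) *On a round sphere of any radius $R$, the conclusion of Theorem 1(b) also holds for $M=8\pi$.*

(b) *Let $q=s(1-s)$ and $D=q(1-q/2)$. On $\mathbb C\cup\{\infty\}$, define $s\in[0,1]$ by $\log|z|=\int_{1/2}^s\frac{d\xi}{2D(\xi)}$, and let $\theta=\arg z$. For the metric $g=D^{-1}ds^2+4D\,d\theta^2$, there are smooth, positive, rotation-invariant data $u_0=w_0$ of mass $8\pi$ such that $\|u(t)\|_\infty\ge1000+t/4$ for all $t\ge0$.*

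We use the comparison functions of [LL], which are modelled on [XY, TW], with different constants in (b). Only their verification is simplified. In (a) we argue at a single point of first contact, so no regularity theory for rearrangements is needed. In (b) we use that the normalized residual is affine in the concentration parameter.

### Proof of (a)

Shifting time, we may assume that $u_0>0$. Let $\mu$ be the area measure normalized to total mass one, and let $p=R^2u/2$, so that $\int p\,d\mu=1$. Put $L=\|w_0\|_\infty$ and
$$
b(t)=\frac{\min u_0}{2\max u_0}\,e^{-L(1-e^{-t})},\qquad F(s,t)=\frac s{b+(1-b)s},\qquad U(s,t)=\sup_{\mu(E)=s}\int_Ep(t)\,d\mu .
$$
Then $F\ge s$, $0<F_s\le1/b$, $F_{ss}<0$, and
$$
s(1-s)F_{ss}+2(F-s)F_s=0,\qquad F_t=Le^{-t}s(1-s)F_s\ge0. \tag{13}
$$

The function $U$ is continuous and equals $F$ at $s=0$ and $s=1$. At $t=0$ we have $U\le F$, because $\frac U{1-U}\le\frac s{b(1-s)}=\frac F{1-F}$. It suffices to prove $U\le F$ for all $t$. Indeed, letting $s\to0$ then gives $p\le1/\inf b$, and (6) and (T1) bound $w$ and $v$.

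Fix $\Lambda>2/(R^2\inf b)$ and $\varepsilon>0$. Suppose that $U-F$ first reaches the value $\delta=\varepsilon e^{\Lambda t}$ at a point $(s,t)$. Then $t>0$ and $0<s<1$. Put $k=F_s(s,t)$ and $\gamma=-F_{ss}(s,t)$. At time $t$, consider the convex functions
$$
\Phi(\eta)=\max_\xi\big(U(\xi,t)-\eta\xi\big)=\int(p-\eta)_+\,d\mu,\qquad\Psi(\eta)=\max_\xi\big(F(\xi,t)-\eta\xi\big).
$$
We have $\Phi\le\Psi+\delta$, with equality at $k$. Near $k$ the function $\Psi$ is smooth, with $\Psi'(k)=-s$ and $\Psi''(k)=1/\gamma$. Hence $\Phi'(k)=-s$. This means that $E=\{p>k\}$ satisfies $\mu(E)=s$ and $\int_Ep\,d\mu=F+\delta$.

*Diffusion.* Let $S_h=\{k<p\le k+h\}$. As $h\downarrow0$,
$$
\int_0^h\mu(S_\eta)\,d\eta=\Phi(k+h)-\Phi(k)+hs\le\frac{h^2}{2\gamma}+o(h^2),
$$
so $\liminf\mu(S_h)/h\le1/\gamma$. A subset of the sphere with area $a$ has perimeter at least $\sqrt{a(A-a)}/R$, by the isoperimetric inequality [O]. The coarea formula therefore gives
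$$
\frac1h\int_{S_h}|\nabla p|\,d\mu\ge\frac{\sqrt{s(1-s)}}R-o(1).
$$
Integration by parts gives
$$
\frac1h\int_{S_h}|\nabla p|^2d\mu=-\int\min\Big\{\frac{(p-k)_+}h,1\Big\}\Delta p\,d\mu\longrightarrow-\int_E\Delta p\,d\mu .
$$
Combining these three facts by the Cauchy–Schwarz inequality on $S_h$, we obtain
$$
\int_E\Delta p\,d\mu\le R^{-2}s(1-s)F_{ss}. \tag{14}
$$

*Drift.* We have $\int_E(w_0-\bar w_0)\,d\mu\le(1-s)\int_Ew_0\,d\mu\le Ls(1-s)$. Also $\int_Ep(r)\,d\mu\le F(s,t)+\delta$ for $r\le t$. Since $\operatorname{div}((p-k)_+\nabla v)$ has integral zero, (6) gives
$$
-\int_E\operatorname{div}(p\nabla v)\,d\mu=k\int_E(w-\bar w)\,d\mu\le F_s\Big(Le^{-t}s(1-s)+\frac2{R^2}(F-s+\delta)\Big). \tag{15}
$$

Adding (14) and (15) and using (13), we find
$$
\int_Ep_t\,d\mu\le F_t+2R^{-2}F_s\,\delta<F_t+\Lambda\delta.
$$
But first contact requires $\int_Ep_t\,d\mu\ge F_t+\Lambda\delta$. So there is no contact, and letting $\varepsilon\to0$ gives $U\le F$. ∎

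### Proof of (b)

Near $z=0$, the ratio $|z|^2/s$ is a positive analytic function of $s$. So $s$ and $g=4D|z|^{-2}|dz|^2$ are smooth there, and $g$ is nondegenerate. By symmetry the same holds at $\infty$. The area element is $2\,ds\,d\theta$, and $\Delta f=(Df_s)_s$ for rotation-invariant $f$.

By uniqueness, invariant data $u_0=w_0$ of mass $8\pi$ give an invariant solution, with $\bar w=2$. Put $U=\frac12\int_0^su$ and $W=\frac12\int_0^sw$. Integrating (1) in $s$ gives
$$
U_t=DU_{ss}+2(W-s)U_s,\qquad W_t=U-W,\qquad U(0,t)=0,\quad U(1,t)=1 .
$$

With $\lambda_0\ge500$ to be chosen, set
$$
\lambda=\lambda_0+\frac t8,\qquad h=(1-s)\Big(1-\frac q4\Big),\qquad H=h+\lambda s,\qquad V=\frac{\lambda s}H .
$$
Let $n=h-sh'=1-\frac12s^2(1-s)$. Then
$$
\tfrac12\le n\le1,\qquad 1\le H\le\lambda,\qquad V_s=\frac{\lambda n}{H^2},\qquad V_t=\frac{sh}{8H^2}.
$$
Using $V_{ss}/V_s=n'/n-2(h'+\lambda)/H$, we find
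$$
\frac H{V_s}\big(DV_{ss}+2(V-s)V_s\big)=\lambda P+Q,
$$
where
$$
P=sq\Big[1-s+\frac{1-q/2}{2n}\,s(3s-2)\Big],\qquad Q=\frac{hDn'}n-2Dh'-2sh .
$$

The bracket is positive on $[0,1]$. This is clear for $s>2/3$, and for $s\le2/3$ it is at least $1-3s+3s^2>0$. Thus $P\ge c_0sq$ for some $c_0>0$. The smooth function $Q$ vanishes at $0$ and $1$, and $Q'(0)=\frac12$. Thus $Q\ge q(\frac12-Cs)$. Taking $\lambda_0\ge C/c_0$, we get
$$
\lambda P+Q\ge q/2 . \tag{16}
$$

Let $Z$ solve $Z_t=V-Z$ with $Z=V$ at $t=0$. For $0\le r\le t$,
$$
V(t)-V(r)=\frac{(t-r)sh}{8H(t)H(r)}\le\frac{(t-r)q}{8H(t)} .
$$
Hence
$$
V(t)-Z(t)=\int_0^\infty e^{-\tau}\big[V(t)-V((t-\tau)_+)\big]\,d\tau\le\frac q{8H(t)}.
$$
It follows that $HV_t/V_s+2H(V-Z)\le q/4+q/4$. By (16),
$$
V_t\le DV_{ss}+2(Z-s)V_s .
$$

Take $u_0=w_0=2V_s(\cdot,0)$, which is smooth, positive and of mass $8\pi$. Then $U=W=V=Z$ at $t=0$, and $U=V$ at $s=0$ and $s=1$.

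Fix $T$, $\Lambda>2\lambda(T)$ and $\varepsilon>0$. Suppose that $V-U$ first reaches $\delta=\varepsilon e^{\Lambda t}$ at a point $(s,t)$ with $t\le T$. There $V_s=U_s$, $V_{ss}\le U_{ss}$ and $Z-W\le\delta$. Hence
$$
\Lambda\delta\le(V-U)_t\le2\delta V_s\le2\lambda(T)\delta,
$$
a contradiction. So $U\ge V$ everywhere. Differentiating at $s=0$ gives
$$
\|u(t)\|_\infty\ge2U_s(0,t)\ge2V_s(0,t)=2\lambda\ge1000+t/4.\qquad∎
$$
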